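\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ed}{\mathsf{ed}^w}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\CWED}{\textsc{CWED}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cyclic Edit Distance with Weighted Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Cyclic Weighted Edit Distance} (\CWED), the input consists of two strings of total length $n$, a threshold $k$, and an oracle for edit costs, each of which is at least $1$. The task is to decide whether one string can be edited into some rotation of the other at total cost at most $k$.

The classic algorithm of Maes [IPL'90] takes $O(n^2\log n)$ time. For unit costs, Landau, Myers, and Schmidt [SICOMP'98] reduced this to $O(nk)$, but their method does not tolerate weights. To our knowledge, the best bound available for arbitrary weights is $\Ot(\min\{n^2,nk^2\})$, where the second term follows from work of Charalampopoulos, Kociumaka, and Wellnitz [FOCS'25] on weighted pattern matching. We build on the central idea of that work and prove three results:
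\begin{itemize}
\item an $O(nk\log^2 n)$-time algorithm for \CWED;
\item an $\Ot(n+k^4)$-time algorithm for \CWED; and
\item a lower bound of $\min\{nk,k^3\}^{1-o(1)}$ under the Strong Exponential Time Hypothesis, valid already for integer weights.
\end{itemize}
Up to subpolynomial factors, this settles the complexity of \CWED{} for $k\ge\sqrt n$ and for $k\le n^{1/4}$. It also shows that, with weights, cyclic strings are polynomially harder to compare than ordinary ones.
\end{abstract}

\section{Introduction}

A plasmid, a mitochondrial genome, and the outline of a shape are all described by strings with no natural first character. Such a string is stored by cutting it open somewhere, and two nearly identical objects can look unrelated just because they were cut at different places. A meaningful comparison must consider all cuts. This leads to the \emph{cyclic edit distance}, a standard tool in shape recognition and in the analysis of circular genomes~\cite{BB93,ABP17}. In both areas some edits are more plausible than others, so edits carry weights.

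A weight function $w$ assigns a cost $w(a,b)$ to replacing $a$ by $b$, a cost $w(a,\varepsilon)$ to deleting $a$, and a cost $w(\varepsilon,b)$ to inserting $b$. It is \emph{normalized} if $w(a,a)=0$ and $w(a,b)\ge1$ for all distinct $a,b\in\Sigma\cup\{\varepsilon\}$. We assume neither symmetry nor the triangle inequality. We write $\ed(X\to Y)$ for the minimum cost of an alignment of $X$ onto $Y$.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textsc{Cyclic Weighted Edit Distance}, \CWED$(X,Y,k,w)$\\[2pt]
\textbf{Input:} Non-empty strings $X,Y$ of total length at most $n$, an integer $k\ge1$, and oracle access to a normalized weight function $w$.\\
\textbf{Output:} Every rotation $Y'$ of $Y$ with $\ed(X\to Y')\le k$, given by its offset, together with this distance.}}
\end{center}

The smallest reported value is the cyclic edit distance; rotating $X$ as well gains nothing. Our algorithms produce the full output, whereas our lower bound applies even to deciding whether the output is empty.

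In 1990, Maes~\cite{Mae90} solved the problem in $O(n^2\log n)$ time for arbitrary weights. Landau, Myers, and Schmidt~\cite{LMS98} then gave an $O(nk)$-time algorithm for unit costs. It exploits the monotonicity of the dynamic programming table along diagonals, which general weights destroy. This raises the following question.

\begin{center}
Can \CWED{} be solved in $\Ot(nk)$ time for arbitrary weights?\footnote{The $\Ot(\cdot)$ notation hides factors polylogarithmic in $n$.}
\end{center}

Recent progress on weighted edit distance does not answer it. Running the algorithm of Cassis, Kociumaka, and Wellnitz~\cite{CaKW23} on every rotation takes $\Ot(nk^3)$ time. Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW25} find the starting positions of all weighted approximate occurrences of a pattern in $\Ot(nk)$ time, but they leave the end of each occurrence free, whereas a rotation has a prescribed end. Their algorithm for listing occurrences with both endpoints does solve \CWED, in $\Ot(nk^2)$ time. For $k\ge\sqrt n$, this is no better than the algorithm of Maes. We answer the question positively.

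\begin{mtheorem}\label{thm:nk}
\CWED{} can be solved deterministically in $O(nk\log^2 n)$ time.
\end{mtheorem}

The key idea comes from~\cite{CKW25}. Wherever two similar strings match exactly, their alignment graph coincides with the alignment graph of \emph{one string against itself}. After preprocessing that graph once, each matching stretch can be replaced by two Monge matrices, however long it is. We show that this compressed graph supports the non-crossing argument of Maes. As a result, $k$ consecutive rotations can be evaluated almost as fast as one.

For small thresholds, we remove the factor $k$ from the term that depends on $n$.

\begin{mtheorem}\label{thm:k4}
\CWED{} can be solved deterministically in $\Ot(n+k^4)$ time.
\end{mtheorem}

We are not aware of an earlier $\Ot(n+\mathrm{poly}(k))$ bound for the weighted problem. The closest results concern \emph{circular pattern matching} with unit costs, where rotations of a pattern are sought inside a text~\cite{CKP22,CPR24}. For strings of comparable length, the bounds of~\cite{CPR24} are $O(n+k^5\log^3k)$ for the decision version and $O(n+k^6)$ for reporting.

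Without rotations, weighted edit distance takes only $\Ot(n+\sqrt{nk^3})$ time~\cite{CaKW23}. It takes $\Ot(n+k^{2.5})$ time for integer weights~\cite{GK25} and $O(n+k^2)$ time for integer metrics~\cite{Wan26}. One may therefore ask whether Main Theorem~\ref{thm:nk} is wasteful. The lower bound of~\cite{CaKW23} cannot rule this out, and it rests on the APSP Hypothesis, which has since been refuted~\cite{AVW26}. We prove a higher bound from the Strong Exponential Time Hypothesis (SETH)~\cite{IPZ01}.

\begin{mtheorem}\label{thm:lb}
Fix $0<\kappa\le1$ and $\delta>0$. Assuming SETH, no algorithm solves all instances of \CWED{} with $k\le n^\kappa$ in $O(n^{\min\{1+\kappa,\,3\kappa\}-\delta})$ time. This holds even for the decision version with integer weights in $[0\dd k+1]$.
\end{mtheorem}

Thus Main Theorem~\ref{thm:nk} is conditionally optimal for $\sqrt n\le k\le n$. Moreover, for $k=n^\kappa$ with $1/3<\kappa<1$, the cyclic problem is polynomially harder than the non-cyclic one.

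\subsection*{Future Directions and Open Problems}
\begin{itemize}
\item Our bounds do not meet for $n^{1/4}<k<n^{1/2}$. In this range, the complexity lies between $n+k^{3-o(1)}$ and $\Ot(\min\{nk,k^4\})$.
\item Kociumaka~\cite{Koc26} recently solved unit-cost pattern matching in $\Ot(n+k^3)$ time for a pattern and a text of comparable length. Does unit-cost cyclic edit distance admit the same bound?
\item The weights in Main Theorem~\ref{thm:lb} are large and do not form a metric. Can either feature be avoided?
\end{itemize}

\section{Technical Overview}

Draw $X$ along the rows of a grid and the periodic string $Y^\infty$ along its columns. A rotation corresponds to a pair of vertices, one in the top row and one in the bottom row, whose columns differ by $|Y|$. A path of cost at most $k$ drifts by at most $k$ diagonals. Hence $k$ consecutive rotations share a band of $O(k)$ diagonals.

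\subsection{The $\Ot(nk)$-time Algorithm}

There are $O(n/k)$ bands, so we can spend $\Ot(k^2)$ time on each. If a band contains a cheap path, then $X$ splits into $O(k)$ single characters and $O(k)$ fragments copied from nearby positions of $Y^\infty$. Over a copied fragment, the band is a part of the alignment graph of $Y^\infty$ against itself. As in~\cite{CKW25}, we can therefore express the top-to-bottom distances as a $(\min,+)$-product of $O(k)$ Monge matrices of dimension $O(k)$. (A related use of self-alignments appears in~\cite{KMS23}, and~\cite{BGK25} makes the structure of~\cite{CKW25} dynamic.)

Pattern matching only needs this product applied to one vector. We need $k$ entries along one diagonal of the product. One vector per entry would cost $\Ot(k^3)$ time, as would forming the product. Instead, we find an optimal path for the middle rotation and use it to cut every factor in two. The other rotations each need only one side. This divide-and-conquer scheme is classic on planar graphs~\cite{FKU77,Rei83,Mae90}, and it was run on Monge-compressed planar graphs in~\cite{INSW11}. In our setting it takes $\Ot(k^2)$ time per band.

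\subsection{The $\Ot(n+k^4)$-time Algorithm}

By the structure theorem of~\cite{CKW20}, either only $O(k)$ bands matter, or both strings are close to powers of a string $Q$ of length $O(n/k)$. In the latter case, $Q$ is so short that we can preprocess its self-alignment graph in $\Ot(n)$ time. We cut the bands into tiles, of which only $O(k^2)$ are distinct, and assemble their matrices from this one graph.

We then slide from band to band, using two ideas from~\cite{CKW22,CKW25}. Runs of equal tiles are capped at length $O(k)$, and runs whose length is changing are kept out of the stored products. Each band is then a product of few matrices on average, and the procedure above extracts the required diagonal.

\subsection{The Lower Bound}

As in other lower bounds for edit distance~\cite{BI18}, we start from an orthogonal vectors problem, here with three sets. We make $Y$ one block longer than $X$, so that every cheap alignment has to make one detour. The rotation and the place of the detour select a block of each string, and hence two vectors. The diagonal used during the detour selects the third. Encoding a choice by a diagonal, with input data stored in the weights, is in the spirit of~\cite{CaKW23}.

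\section{Preliminaries}

\paragraph*{Strings and Alignments.}
We write $[a\dd b)=\{a,\dots,b-1\}$ and $X[a\dd b)=X[a]\cdots X[b-1]$. The two-sided infinite string $Y^\infty$ has $Y^\infty[z]=Y[z\bmod|Y|]$. A string $Q$ is \emph{primitive} if its $|Q|$ rotations are distinct.

The \emph{alignment graph} of $U$ and $V$ has vertices $(x,y)$ and three kinds of edges:
\begin{itemize}
\item $(x,y)\to(x+1,y)$ of cost $w(U[x],\varepsilon)$;
\item $(x,y)\to(x,y+1)$ of cost $w(\varepsilon,V[y])$;
\item $(x,y)\to(x+1,y+1)$ of cost $w(U[x],V[y])$.
\end{itemize}
An alignment is a path from the first corner to the last. Vertex $(x,y)$ lies in \emph{row} $x$ and on \emph{diagonal} $y-x$. Every change of diagonal costs at least $1$.

Throughout, we write
\[m=|X|,\qquad \Delta=|Y|-m,\qquad Z=Y^\infty,\qquad c(r)=\ed(X\to Z[r\dd r+|Y|)).\]
The goal is to find all $r\in[0\dd|Y|)$ with $c(r)\le k$. We assume $|\Delta|\le k$, since otherwise there are none. An alignment between rotations of both strings can be cut where $X$ begins, and its two parts can be swapped. So $\min_r c(r)$ is indeed the cyclic edit distance.

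We use the real RAM and assume that characters are integers bounded by a polynomial in $n$. Longest-common-prefix queries then take $O(1)$ time after linear-time preprocessing.

\paragraph*{Monge Matrices and Planar Graphs.}
A matrix $M$ is \emph{Monge} if $M[u,v]+M[u',v']\le M[u,v']+M[u',v]$ whenever $u\le u'$ and $v\le v'$. We denote the $(\min,+)$-product by $\oplus$ and the corresponding powers by $M^e$. Products and submatrices of Monge matrices are Monge; see~\cite{Tis15}.

Two values are \emph{$k$-equivalent} if they are equal or both exceed $k$, and we apply this notion to matrices entrywise. On non-negative matrices, $\oplus$ preserves $k$-equivalence.

\begin{fact}[SMAWK~\cite{SMAWK}]\label{fct:smawk}
The $(\min,+)$-product of a $p\times q$ Monge matrix with a vector, including a minimizing index for each entry, can be computed with $O(p+q)$ operations and matrix accesses.
\end{fact}

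In particular, two Monge matrices of dimension $O(k)$ can be multiplied with $O(k^2)$ accesses.

\begin{fact}[Klein~\cite{Kle05}]\label{fct:mssp}
A planar digraph of size $N$ with non-negative weights can be preprocessed in $O(N\log N)$ time so that the distance from $s$ to $t$ is available in $O(\log N)$ time whenever $s$ or $t$ lies on the outer face.
\end{fact}

\paragraph*{Pieces and Ferns.}
We use a variant of the \emph{ferns} of~\cite{CKW25}.

\begin{definition}
A \emph{piece} of half-width $h$ is a pair of strings $(U,V)$ with $|V|=|U|+2h$, where $V$ is indexed by $[-h\dd|U|+h)$. Its \emph{band} is the part of the alignment graph induced by the diagonals $[-h\dd h]$. Its \emph{slice} between rows $a\le b$ is the piece $(U[a\dd b),V[a-h\dd b+h))$.

For $u,v\in[-h\dd h]$, let $E[u,v]=\ed(U\to V[u\dd|U|+v))$, or $\infty$ if $u>|U|+v$. Let $E^{\mathrm b}[u,v]$ be the distance from $(0,u)$ to $(|U|,|U|+v)$ in the band. A \emph{fern} of the piece is a Monge matrix $F$ with finite entries such that
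\[\min\{E[u,v],\,k+1\}\le F[u,v]\le E^{\mathrm b}[u,v]\qquad\text{for all }u,v\in[-h\dd h].\]
\end{definition}

\begin{lemma}\label{lem:fern}
Ferns have the following properties.
\begin{enumerate}
\item[(a)] If $|u|\le h-k$, then $F[u,v]$ is $k$-equivalent to $E[u,v]$.
\item[(b)] The product of ferns of consecutive slices is a fern of their union.
\item[(c)] If $|t|+h'\le h$, then the submatrix of $F$ on $[t-h'\dd t+h']^2$ is, after re-indexing, a fern of $(U,V[t-h'\dd|U|+t+h'))$.
\item[(d)] Every entry of $F$ is either at least $1$ or a zero on the main diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $E[u,v]\le k$, then an optimal path stays in the band, so both bounds equal $E[u,v]$. Otherwise, the lower bound exceeds $k$.

(b) The lower bound holds because alignments can be concatenated. The upper bound holds because every path in the band visits the common row of the two slices.

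(c) Narrowing the band leaves $E$ unchanged and can only increase $E^{\mathrm b}$.

(d) If $F[u,v]<1$, then $E[u,v]<1$, so $U=V[u\dd|U|+v)$. Hence $u=v$ and $E^{\mathrm b}[u,u]=0$.
\end{proof}

\begin{lemma}\label{lem:direct}
A piece with $|U|=\ell\ge1$ and $\ell,h=O(n)$ can be preprocessed in $O(\ell h\log n)$ time to provide $O(\log n)$-time access to a fern of every slice that starts in row $0$ or ends in row $\ell$.
\end{lemma}
\begin{proof}
For each edge $(x,y)\to(x,y+1)$ of the band, add a reverse edge of cost $k+1$. Apply Fact~\ref{fct:mssp} to the resulting planar graph.

Consider the distances from row $a$ to row $b\ge a$. They are finite. No edge leads to an earlier row, so they are attained within rows $[a\dd b]$, and in that subgraph both rows lie on the outer face. For $u<u'$ and $v<v'$, a path from diagonal $u$ to $v'$ therefore meets every path from $u'$ to $v$. Exchanging their suffixes proves the Monge inequality.

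The distances are at most $E^{\mathrm b}$. A shortest path either uses a reverse edge and costs at least $k+1$, or is an alignment and costs at least $E[u,v]$.
\end{proof}

\section{Cyclic Edit Distance in $\Ot(nk)$ Time}

We first recall the preprocessing of~\cite[Section~4]{CKW25}. We need access to the individual matrices, so we include the short proof.

\begin{lemma}[Self-alignment oracle; after~\cite{CKW25}]\label{lem:oracle}
Let $R$ be a two-sided infinite string with constant-time access, let $I$ be an interval of $O(n)$ integers, and let $H=O(n)$. After $O(|I|H\log^2n)$-time preprocessing, the following query takes $O(\log n)$ time. Given $a<b$ in $I$ and integers $t,h$ with $|t|+h\le H$, return at most two Monge matrices, with $O(\log n)$-time access, whose product is a fern of $(R[a\dd b),R[a+t-h\dd b+t+h))$.
\end{lemma}
\begin{proof}
Shift $I$ so that it is contained in $[0\dd 2^s]$, where $2^s\le2|I|$. For every dyadic interval $[l\dd l']\subseteq[0\dd2^s]$, apply Lemma~\ref{lem:direct} to the piece $(R[l\dd l'),R[l-H\dd l'+H))$. Each of the $O(\log n)$ levels takes $O(|I|H\log n)$ time.

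For a query, take the shortest dyadic interval containing $[a\dd b]$. If it equals $[a\dd b]$, we have a fern for these rows. Otherwise, its midpoint $x$ lies strictly between $a$ and $b$, and its two halves provide ferns for rows $[a\dd x]$ and $[x\dd b]$. We narrow these ferns using Lemma~\ref{lem:fern}(c). Their product is as required by Lemma~\ref{lem:fern}(b).
\end{proof}

Next, we show how to read one diagonal of a long product without forming the product.

\begin{lemma}[One diagonal of a Monge product]\label{lem:diag}
Let $M_1,\dots,M_t$ be Monge matrices indexed by $[-h\dd h]^2$, and let $\Delta\in\Z$. All entries $(M_1\oplus\dots\oplus M_t)[u,u+\Delta]$ can be computed with $O(th\log(2h))$ operations and matrix accesses.
\end{lemma}
\begin{proof}
A \emph{chain for $u$} is a sequence $p=(p_0,\dots,p_t)$ over $[-h\dd h]$ with $p_0=u$ and $p_t=u+\Delta$. Its cost is $\|p\|=\sum_s M_s[p_{s-1},p_s]$. We seek the optimal cost for every $u$.

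For two chains, let $p\wedge p'$ and $p\vee p'$ be their coordinatewise minimum and maximum. Then
\begin{equation}\label{eq:uncross}
\|p\wedge p'\|+\|p\vee p'\|\le\|p\|+\|p'\|.
\end{equation}
Indeed, a step in which the chains keep their order contributes equally to both sides. For a step in which they swap, the required inequality is the Monge inequality.

\textbf{Algorithm.} A recursive call receives an interval of values $u$ and a range $[L_s\dd R_s]$ for each $0<s<t$. Initially, all ranges are $[-h\dd h]$. Let $u^*$ be the middle value. With $t$ applications of Fact~\ref{fct:smawk}, we compute a cheapest chain $p^*$ for $u^*$ within the ranges. We then recurse on the values below $u^*$ with ranges $[L_s\dd p^*_s]$, and on those above $u^*$ with ranges $[p^*_s\dd R_s]$.

\textbf{Correctness.} We maintain that every value of a call has an optimal chain within the ranges of that call. In particular, $p^*$ is optimal. Let $u<u^*$, and let $p$ be an optimal chain for $u$ within the ranges. The sequence $p\vee p^*$ is a chain for $u^*$, so it costs at least $\|p^*\|$. By~\eqref{eq:uncross}, $p\wedge p^*$ is an optimal chain for $u$, and it lies within the new ranges. The case $u>u^*$ is symmetric.

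\textbf{Running time.} A call takes $O(1+\sum_s(R_s-L_s+1))$ operations. For fixed $s$, the ranges of the $O(h)$ calls at one depth overlap only at endpoints, so their total size is $O(h)$. The depth is $O(\log(2h))$.
\end{proof}

It remains to find the copied fragments. Given $\delta$, we call $X[a\dd b)$ \emph{copied} if it equals $Z[\delta+a+t\dd\delta+b+t)$ for some $|t|\le2k$.

\begin{lemma}\label{lem:guide}
Assume $k\le n$. After $O(n)$-time preprocessing, given $\delta\in[0\dd|Y|)$, we can do one of the following in $O(k^2)$ time:
\begin{itemize}
\item conclude that $c(r)>k$ for all $r\in[\delta\dd\delta+k)$; or
\item partition $X$ into $O(k)$ phrases, each a single character or a copied fragment with its shift $t$.
\end{itemize}
\end{lemma}
\begin{proof}
We scan $X$ in rounds. Each round takes the longest copied fragment at the current position, found with $4k+1$ longest-common-prefix queries, and then one more character. We give up if $k+1$ rounds do not exhaust $X$.

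Suppose that $c(r)\le k$ for some $r\in[\delta\dd\delta+k)$. An optimal alignment yields $X=S_0e_1S_1\cdots e_jS_j$, where $j\le k$, $|e_i|\le1$, and each $S_i$ is copied. Suffixes of copied fragments are copied. By induction, round $i$ therefore ends no earlier than the start of $S_i$, and round $j+1$ reaches the end of $X$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:nk}]
If $k>n$, we use the algorithm of Maes~\cite{Mae90}, which evaluates all rotations in $O(n^2\log n)$ time. Otherwise, let $h=2k$. We build the oracle of Lemma~\ref{lem:oracle} for $R=Z$, $H=2h$, and $I=[-h\dd n+h]$.

For each multiple $\delta\in[0\dd|Y|)$ of $k$, consider the piece $(X,Z[\delta-h\dd\delta+m+h))$. For $u\in[0\dd k)$, it satisfies $E[u,u+\Delta]=c(\delta+u)$. Unless Lemma~\ref{lem:guide} discards these rotations, we cut the piece into slices along the phrases.

For a single character, Lemma~\ref{lem:direct} provides a fern in $O(k\log n)$ time. For a copied phrase $X[a\dd b)=Z[a'\dd b')$ with $a'=\delta+a+t$, the slice is
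\[(Z[a'\dd b'),\,Z[a'-t-h\dd b'-t+h)),\]
so the oracle provides its fern as a product of at most two matrices.

By Lemma~\ref{lem:fern}(b), we obtain a fern $F$ of the whole piece as a product of $O(k)$ Monge matrices. Lemma~\ref{lem:diag} computes all entries $F[u,u+\Delta]$ in $O(k^2\log^2n)$ time. For $u\in[0\dd k)$, they are $k$-equivalent to $c(\delta+u)$ by Lemma~\ref{lem:fern}(a).

There are $O(n/k)$ values of $\delta$. Together with the preprocessing, this takes $O(nk\log^2n)$ time.
\end{proof}

\section{An $\Ot(n+k^4)$-time Algorithm}

If $k^3>n$, then Main Theorem~\ref{thm:nk} suffices. So we assume that $k^3\le n$ and that $n$ exceeds a suitable constant. We also take $n=|X|+|Y|$, so that $m=\Theta(n)$.

Split the rotations into $O(1)$ intervals of at most $m/4$ values and fix one such interval $J$. Let $T$ be the shortest fragment of $Z$ that contains $Z[r\dd r+|Y|)$ for all $r\in J$. Then $|T|<\frac32m+k$. We name positions of $T$ by their indices in $Z$.

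Let $\mathrm{Occ}(T)$ be the set of starting positions of fragments of $T$ at \emph{unit-cost} edit distance at most $k$ from $X$. Since $w$ is normalized, every $r\in J$ with $c(r)\le k$ belongs to $\mathrm{Occ}(T)$.

\subsection{Reduction to Almost Periodic Strings}

We use two known results. Both assume an $O(n)$-time preprocessing of the strings.

\begin{fact}[{\cite{CKW20}; see~\cite[Section~7.1]{CKW25} for this form}]\label{fct:structure}
If $k\le m$ and $|T|<\frac32m+k$, then one of the following can be computed in $\Ot(k^4)$ time:
\begin{enumerate}
\item[(a)] $O(k)$ intervals of length $k$ that cover $\mathrm{Occ}(T)$;
\item[(b)] a primitive string $Q$ of length $q\le m/(128k)$, a fragment $T'$ of $T$ with $\mathrm{Occ}(T')=\mathrm{Occ}(T)$, and alignments of $X$ and $T'$ onto fragments of $Q^\infty$ with at most $16k$ and $48k$ edits, respectively.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Section~6.3]{CKW25}}]\label{fct:list}
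Given a text of length $m+O(k)$, all its fragments $S$ with $\ed(X\to S)\le k$ can be listed, with their distances, in $O(k^3\log^2n)$ time.
\end{fact}

In case (a), we apply Fact~\ref{fct:list} once per interval and keep the fragments of length $|Y|$. This takes $\Ot(k^4)$ time.

From now on, we consider case (b) and write $T'=Z[\alpha\dd\beta)$. Let the two alignments start at positions $\varphi$ and $\alpha+\psi$ of $Q^\infty$. If a character $X[x]$ is matched, then its partner is $Q^\infty[x+\varphi']$ for some $\varphi'$ with $|\varphi'-\varphi|\le16k$. Likewise, a matched character $Z[z]$ of $T'$ has partner $Q^\infty[z+\psi']$ with $|\psi'-\psi|\le48k$. Set
\[\tau=q\lceil k/q\rceil,\qquad\delta_j=\varphi-\psi+j\tau\quad(j\in\Z),\qquad h=66k.\]

\begin{lemma}\label{lem:phase}
If $r\in J$ and $c(r)\le k$, then $[r\dd r+|Y|)\subseteq[\alpha\dd\beta+2k)$, and $|r-\delta_j|\le65k$ for some $j$.
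\end{lemma}
\begin{proof}
Since $r\in\mathrm{Occ}(T')$, we have $\alpha\le r\le\beta-m+k$. With $|Y|\le m+k$, this gives the first claim. The second is trivial if $q\le k$, because then $\tau<2k$. So assume $\tau=q$.

Fix an alignment with at most $k$ edits of $X$ onto a fragment of $T'$ starting at $r$. Choose $128k$ disjoint fragments of $X$ of length $q$. At most $17k$ of them are affected by an edit of this alignment or of the alignment of $X$ with $Q^\infty$. The others match disjoint fragments of $T'$, at most $48k$ of which are affected by the alignment of $T'$ with $Q^\infty$.

For a surviving fragment $X[x\dd x+q)$, we obtain
\[Q^\infty[x+\varphi'\dd x+\varphi'+q)=Q^\infty[x+r'+\psi'\dd x+r'+\psi'+q)\]
with $|r'-r|\le k$. As $Q$ is primitive, $r'\equiv\varphi'-\psi'\pmod q$. So $r$ is within $k+16k+48k$ of some $\delta_j$.
\end{proof}

Let $Z'$ agree with $Z$ on $[\alpha\dd\beta+2k)$, and let $Z'[z]=Q^\infty[z+\psi]$ elsewhere. The alignments partition each of $X$ and $Z'$ into $O(k)$ \emph{segments}. Each segment is a single character or is \emph{periodic}, meaning that it agrees with $Q^\infty$ under one fixed shift $\varphi'$ or $\psi'$ as above.

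Define the pieces
\[P_j=(X,\,Z'[\delta_j-h\dd\delta_j+m+h)).\]
By Lemmas~\ref{lem:phase} and~\ref{lem:fern}(a), it suffices to compute the entries $[u,u+\Delta]$ of a fern of $P_j$, up to $k$-equivalence, for $O(n/k)$ consecutive values of $j$.

\subsection{Ferns for the Tiles}

Cut $P_j$ into \emph{tiles} at the rows divisible by $\tau$. Let $b=\lceil m/\tau\rceil$ and
\[U_t=X[t\tau\dd\min\{m,(t+1)\tau\})\ \text{ for }t\in[0\dd b),\qquad V_s=Z'[\delta_s-h\dd\delta_s+\tau+h)\ \text{ for }s\in\Z.\]
The $t$-th tile of $P_j$ consists of $U_t$ and the prefix of $V_{t+j}$ of length $|U_t|+2h$.

Partition $[0\dd b)$ into \emph{classes} as follows. Indices $t$ for which $U_t$ has length $\tau$ and lies in the same periodic segment form one class. Every other index forms a class by itself. Partition $\Z$ into classes in the same way, according to whether $V_s$ lies in one periodic segment. Denote these partitions by $\mathcal C$ and $\mathcal D$.

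Every class is an interval. Since $q$ divides $\tau$, the strings $U_t$ or $V_s$ within one class are equal. Let $\sigma(C)$ be the number of segments overlapped by a string of class $C$. A segment boundary lies in $O(1)$ of the strings, because $h=O(\tau)$. Consequently, there are $O(k)$ classes, and their $\sigma$-values sum to $O(k)$.

\begin{lemma}\label{lem:tiles}
In $\Ot(n+k^4)$ total time, we can explicitly compute a fern $M_{C,D}$ of the tile determined by each pair $(C,D)\in\mathcal C\times\mathcal D$.
\end{lemma}
\begin{proof}
Build the oracle of Lemma~\ref{lem:oracle} for $R=Q^\infty$, $H=130k$, and $I=[0\dd q+\tau]$. Since $qk\le m$, this takes $\Ot(n+k^2)$ time.

Fix $t\in C$ and $s\in D$, and let $\delta=\delta_{s-t}$. Call a position $x$ of $U_t$, indexed as in $X$, \emph{clean} if $X[x]$ lies in a periodic segment and $Z'[x+\delta-h\dd x+\delta+h]$ lies within one periodic segment. There are $O(\sigma(C)+h\sigma(D))$ other positions, and they form $O(\sigma(C)+\sigma(D))$ intervals. Cut the tile at the ends of these intervals and at the segment boundaries of $X$. This gives $O(\sigma(C)+\sigma(D))$ slices.

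For the slices that are not clean, Lemma~\ref{lem:direct} provides ferns in $\Ot((\sigma(C)+\sigma(D))k^2)$ total time. A clean slice between rows $x<x'$ equals
\[\big(Q^\infty[x+\varphi'\dd x'+\varphi'),\ Q^\infty[x+\delta+\psi'-h\dd x'+\delta+\psi'+h)\big).\]
Here $\delta+\psi'-\varphi'\equiv g\pmod q$, where $g=(\psi'-\psi)-(\varphi'-\varphi)$ satisfies $|g|+h\le H$. After we reduce $x+\varphi'$ modulo $q$, the oracle provides a fern of this slice.

Multiplying all these matrices takes $\Ot((\sigma(C)+\sigma(D))k^2)$ time and yields $M_{C,D}$. Finally, $\sum_{C,D}(\sigma(C)+\sigma(D))=O(k^2)$.
\end{proof}

\subsection{Sliding over the Bands}

Write $C(t)$ and $D(s)$ for the classes containing $t$ and $s$. By Lemma~\ref{lem:fern}(b), the following matrix is a fern of $P_j$:
\[F_j=\bigoplus_{t=0}^{b-1}M_{C(t),D(t+j)}.\]

\begin{lemma}\label{lem:cap}
If $M$ is a fern and $e\ge k+1$, then $M^e$ and $M^{e+1}$ are $k$-equivalent.
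\end{lemma}
\begin{proof}
An entry of $M^e$ is the minimum cost of a sequence of $e$ steps. By Lemma~\ref{lem:fern}(d), a sequence of more than $k$ steps with cost at most $k$ contains a step from some index to itself at cost $0$. Repeating or removing this step preserves the endpoints and the cost.
\end{proof}

\begin{lemma}\label{lem:slide}
Given the matrices $M_{C,D}$ and an interval $\mathcal J$, we can compute values $k$-equivalent to $F_j[u,u+\Delta]$, for all $j\in\mathcal J$ and all $u$, in $\Ot(k^4)+O(k|\mathcal J|)$ time.
\end{lemma}
\begin{proof}
For a pair $(C,D)$, define
\[e_{C,D}(j)=\min\{k+1,\ |\{t\in C:t+j\in D\}|\}.\]
As $t$ grows, neither $C(t)$ nor $D(t+j)$ moves to an earlier class. So, by Lemma~\ref{lem:cap}, $F_j$ is $k$-equivalent to the product of the matrices $M_{C,D}^{\,e_{C,D}(j)}$ in lexicographic order of $(C,D)$. Factors with exponent $0$ are omitted.

Call a pair \emph{moving at $j$} if $e_{C,D}(j)\ne e_{C,D}(j-1)$. The overlap of two sliding intervals rises in unit steps, stays constant, and falls in unit steps. Hence each pair is moving during at most two intervals of at most $k+1$ values $j$. If $a_j$ denotes the number of pairs moving at $j$, then $\sum_ja_j=O(k^3)$. We list all these events in advance.

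\textbf{Data structure.} For every pair, we precompute the powers $M_{C,D}^{2^i}$ with $2^i\le k+1$. We keep a static balanced binary tree whose leaves are the $O(k^2)$ pairs in lexicographic order. At time $j$, a leaf stores $M_{C,D}^{\,e_{C,D}(j)}$, except that it stores nothing if the pair is moving or the exponent is $0$. Every inner node stores the product of the matrices below it, if there are any.

A leaf changes only when its pair starts or stops moving, which happens at most four times. Each change requires $O(\log(2k))$ matrix products. The powers, the initialization, and all updates therefore take $\Ot(k^4)$ time.

\textbf{Queries.} We process $j\in\mathcal J$ in increasing order. If $a_j=0$ and $j\ne\min\mathcal J$, then no exponent has changed, and we copy the previous answers in $O(k)$ time.

Otherwise, the leaves that are not moving are covered by $\Ot(1+a_j)$ subtrees with no moving leaf. The correct factor for a moving leaf is a product of $O(\log(2k))$ precomputed powers. So the required product consists of $\Ot(1+a_j)$ stored Monge matrices, and Lemma~\ref{lem:diag} gives its entries $[u,u+\Delta]$ in $\Ot(k(1+a_j))$ time. Over all such $j$, this sums to $\Ot(k^4)$.
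\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:k4}]
For each of the $O(1)$ intervals $J$, apply Fact~\ref{fct:structure}. Case (a) was handled above.

In case (b), apply Lemmas~\ref{lem:tiles} and~\ref{lem:slide}, where $\mathcal J$ consists of the $O(n/k)$ indices $j$ with $\delta_j$ within distance $65k$ of $J$. Suppose that $r=\delta_j+u\in J$ satisfies $|u|\le65k=h-k$ and $[r\dd r+|Y|)\subseteq[\alpha\dd\beta+2k)$. Then $F_j[u,u+\Delta]$ is $k$-equivalent to $c(r)$ by Lemma~\ref{lem:fern}(a). By Lemma~\ref{lem:phase}, all remaining $r\in J$ have $c(r)>k$. The total time is $\Ot(n+k^4)$.
\end{proof}

\section{A Conditional Lower Bound}

The notation of this section is independent of the previous two. In \textsc{3-Orthogonal Vectors}, we are given sets $A,B,C\subseteq\{0,1\}^D$. We must decide whether some $a\in A$, $b\in B$, and $c\in C$ satisfy $a[\ell]b[\ell]c[\ell]=0$ for all $\ell\in[1\dd D]$. The split-and-list reduction of Williams, applied to three groups of variables, gives the following standard fact.

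\begin{fact}[\cite{Wil05,IPZ01}]\label{fct:ov}
Fix $0\le\sigma\le1$ and $\eta>0$. Assuming SETH, no algorithm solves \textsc{3-Orthogonal Vectors} with $|A|=|B|=N$ and $|C|=\lceil N^\sigma\rceil$ in $O(N^{2+\sigma-\eta}\,\mathrm{poly}(D))$ time. This holds even for $D=O(\log^2N)$.
\end{fact}

\subsection{The Construction}

Write $C=\{c_0,\dots,c_{S-1}\}$, where $S\le N$. For $\ell\in[1\dd D]$, set
\begin{gather*}
\zeta=5S+1,\qquad L=D\zeta+2,\qquad q=2L+2D+5S,\\
x_\ell=1+(\ell-1)\zeta,\qquad o_\ell=L+2\ell,\qquad y_\ell=x_\ell+o_\ell+5S.
\end{gather*}
Also set $y_0=L$ and $y_{D+1}=q-1$. Then $0<x_1<\dots<x_D<L-1$ and $L=y_0<y_1<\dots<y_{D+1}$, with $y_D=q-5S-2$. The threshold is
\[k=q+(2N-1)D+L+(5D+1)S.\]

\paragraph*{Strings.}
A \emph{block} has length $q$. Its character at position $i$ is the symbol $i$, with the following exceptions:
\begin{itemize}
\item the block of $a\in A$ has the symbol $(x_\ell,a[\ell])$ at position $x_\ell$;
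\item the block of $b\in B$ has the symbol $(y_\ell,b[\ell])$ at position $y_\ell$.
\end{itemize}
Here $\ell$ ranges over $[1\dd D]$. Thus every symbol has a \emph{position}, and some symbols carry a \emph{bit}.

The string $X$ is the concatenation of the $N$ blocks of $A$. The string $Y$ is the concatenation of the $N$ blocks of $B$ and a second copy of one of them. So $|Y|-|X|=q$.

\paragraph*{Weights.}
Any edit not allowed below is \emph{forbidden} and costs $k+1$. In particular, all deletions are forbidden. An insertion is allowed, at cost $1$, unless the position of the symbol is one of $y_0,\dots,y_{D+1}$.

Consider aligning a symbol with position $i$ to a symbol with position $j$. If $i=j$, the cost is $0$ for equal symbols and $1$ otherwise. If $i\ne j$, the pair can be allowed only when $i<L\le j$.

Call $p$ \emph{valid} if $p=5d+\lambda$ with \emph{track} $d\in[0\dd S)$ and \emph{lane} $\lambda\in\{0,1,2\}$. A pair with $i<L\le j$ is allowed if it meets every applicable condition below. Its cost is $1$ plus any stated surcharge.
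\begin{enumerate}
\item If $j=y_0$, then $i=0$. If $j=y_{D+1}$, then $i=L-1$.
\item If $i=x_\ell$, then $p=j-i-o_\ell$ is valid. Lane $0$ requires the bit of the first symbol to be $0$, and lane $2$ requires $c_d[\ell]=0$. The surcharge is $5S-p$, plus $S-d$ if $\ell=1$.
\item If $j=y_\ell$ with $1\le\ell\le D$, then $p=j-i-o_\ell$ is valid. Lane $1$ requires the bit of the second symbol to be $0$. The surcharge is $p$, plus $d$ if $\ell=D$.
\end{enumerate}
Condition 2 implies $y_{\ell-1}<j<y_\ell$, so no allowed pair falls under two conditions. Symbols that do not occur in the relevant string play no role, and edits involving them may be forbidden. The weights are normalized integers in $[0\dd k+1]$, and each can be evaluated in constant time.

\subsection{Correctness}

\begin{lemma}\label{lem:lb}
The cyclic edit distance from $X$ to $Y$ is at most $k$ if and only if $A,B,C$ contain an orthogonal triple.
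\end{lemma}
\begin{proof}
We call indices of $X^\infty$ \emph{rows} and indices of $Y^\infty$ \emph{columns}. An alignment of $X$ onto a rotation of $Y$ without deletions corresponds to an increasing map $f$ from rows to columns with $f(x+|X|)=f(x)+|Y|$. In each period, the $q$ columns missed by $f$ are inserted. The \emph{offset} $f(x)-x$ is non-decreasing and grows by $q$ per period.

\textbf{Structure.} Suppose that $f$ uses no forbidden edit. Rows whose position is at least $L$ have offsets divisible by $q$. Among these rows, the offset therefore increases exactly once per period, and by exactly $q$.

The increase cannot occur between adjacent rows, because any $q$ consecutive columns include one that cannot be inserted. So it occurs across positions $[0\dd L)$ of one block of $X$, say the block of $a$. Every other row is aligned to a column with the same position. These other rows cost $(N-1)D$ at positions $x_\ell$ and $ND$ at positions $y_\ell$.

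Renumber the rows and columns by multiples of $q$ so that $f(-1)=-1$ and $f(L)=L+q$. Let $b$ be the vector whose block occupies columns $[0\dd q)$. Columns $y_0,\dots,y_{D+1}$ cannot be inserted, so they are aligned to rows in $[0\dd L)$. Condition 1 gives $f(0)=L$ and $f(L-1)=q-1$. Hence each of these $L$ rows costs $1$ plus its surcharge.

Let $o_\ell+p_\ell$ be the offset of row $x_\ell$, and let $o_\ell+p'_\ell$ be the offset of the row aligned to column $y_\ell$. Both $p_\ell$ and $p'_\ell$ are valid; denote their tracks by $d_\ell$ and $d'_\ell$. The latter row is $x_\ell+5S-p'_\ell$, which lies in $(x_\ell\dd x_\ell+\zeta)$. Monotonicity of the offsets gives $p_\ell\le p'_\ell$ and, for $\ell<D$, $p'_\ell\le p_{\ell+1}+2$. As lanes are at most $2$, it follows that
\[d_1\le d'_1\le d_2\le\dots\le d_D\le d'_D.\]
Adding up the insertions, the base costs, and the surcharges, the cost of $f$ is
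\begin{equation}\label{eq:cost}
k+\sum_{\ell=1}^D(p'_\ell-p_\ell)+(d'_D-d_1).
\end{equation}

\textbf{Soundness.} An alignment of cost at most $k$ uses no forbidden edit. By~\eqref{eq:cost}, it has $p_\ell=p'_\ell$ for all $\ell$, and all its tracks equal one value $d$. For each $\ell$, the common lane of $p_\ell$ and $p'_\ell$ certifies that $a[\ell]=0$, $b[\ell]=0$, or $c_d[\ell]=0$. So $(a,b,c_d)$ is orthogonal.

\textbf{Completeness.} Let $(a,b,c_d)$ be orthogonal. Place the blocks of $a$ and $b$ at rows and columns $[0\dd q)$. For each $\ell$, choose lane $\lambda_\ell=0$, $1$, or $2$ such that $a[\ell]$, $b[\ell]$, or $c_d[\ell]$, respectively, is $0$. Let $p_\ell=5d+\lambda_\ell$, and assign the following offsets:
\begin{itemize}
\item $L$ to row $0$;
\item $o_\ell+p_\ell$ to the rows $[x_\ell\dd x_\ell+\zeta)$, for $\ell\in[1\dd D]$;
\item $q-L$ to row $L-1$;
\item $q$ to the rows $[L\dd|X|)$.
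\end{itemize}
These offsets are non-decreasing, since $o_{\ell+1}=o_\ell+2$ and $q-L=o_D+5S$. Rows $0$ and $L-1$ are aligned to columns $y_0$ and $y_{D+1}$. The rows $[x_\ell\dd x_\ell+\zeta)$ cover an interval of columns that contains $y_\ell$ and lies strictly between $y_{\ell-1}$ and $y_{\ell+1}$.

Thus all missed columns can be inserted, and conditions 1--3 hold. By~\eqref{eq:cost}, the cost is exactly $k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:lb}]
Let $\sigma=\min\{1,1/\kappa-1\}$, and apply the construction to an instance from Fact~\ref{fct:ov}. It takes $O(N^{1+\sigma}D)$ time, and it yields $|X|+|Y|=O(N^{1+\sigma}D)$ and $k=O(ND)$.

Set $n=\max\{|X|+|Y|,\lceil k^{1/\kappa}\rceil\}$. Then $k\le n^\kappa$ and $n\le N^{1/\kappa}\log^{O(1)}N$. Note that $\min\{1+\kappa,3\kappa\}/\kappa=2+\sigma$.

By Lemma~\ref{lem:lb}, the hypothetical algorithm would solve the instance in $\Ot(N^{1+\sigma}+N^{2+\sigma-\delta/\kappa})$ time. This contradicts Fact~\ref{fct:ov}.
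\end{proof}

\end{document}
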